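\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\tI}{\widetilde{\mathbf{I}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A direct construction of principal eigenvalues]
{A direct construction of the principal eigenvalues of nonlinear integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a nonlocal Bellman operator, posed in a bounded domain with zero exterior data, has two principal (half) eigenvalues and that both are simple. The eigenfunction is found as a nonnegative subsolution with the least possible eigenvalue parameter. Compactness comes from the observation that a H\"older sup-convolution of such a subsolution is again a subsolution, with the same parameter. We need no fixed point theorem, Dirichlet solvability, Hopf lemma, or Harnack or ABP inequality. The proof covers rough kernels and Lipschitz domains.
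\end{abstract}

\maketitle

\section{Introduction and main results}

This article concerns the eigenvalue problem
\[
\bI u+\mu u=0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c,
\]
where $\Omega\subset\Rd$ is bounded and $\bI$ is a supremum of linear integro-differential operators of order $2s$. Biswas \cite[Theorem~1.1]{B18} proved that this problem has two principal eigenvalues, one with a positive and one with a negative eigenfunction, and that each is simple. Our aim is to prove this theorem by elementary means.

For second order operators, half-eigenvalues go back to Pucci \cite{P66} and Lions \cite{L83}. Their theory was developed along the lines of \cite{BNV} in \cite{A09,QS08}, among other works. The nonlocal results closest to ours are the following.

The proof in \cite{B18} applies a nonlinear Krein--Rutman theorem to the solution operator of the Dirichlet problem. To make this operator compact and strongly increasing, it uses interior H\"older estimates, the weak Harnack inequality, a Hopf lemma, and the fine boundary regularity theory of \cite{RS16,RS17}. Quaas, Salort and Xia \cite{QSX} treat Isaacs operators with rough kernels in $\cC^2$ domains. They allow a drift when $s>1/2$, and note that all $s$ are admissible without one. They also use Dirichlet solvability and the Krein--Rutman theorem, together with H\"older estimates up to the boundary, and they derive simplicity from a nonlocal ABP estimate. Galise and Kitano \cite[Section~2]{GK} quote the eigenpair from \cite{QSX}. They give a shorter route to simplicity, based on three tools: the theorem on differences of viscosity solutions, a maximum principle in sets of small measure, and the strong maximum principle.

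The proof below constructs no solution operator and proves no a priori estimate for solutions. Each step is an application of one pointwise inequality, Lemma~\ref{L-gap}. Existence, uniqueness and simplicity rely otherwise only on the Arzel\`a--Ascoli theorem and on basic properties of viscosity solutions. Serra's interior regularity theorem \cite{S15}, which \cite{B18} also quotes, is used once, at the end, to see that the eigenfunctions already constructed are of class $\cC^{2s+}$.

We fix the setting and state the results next, and describe the method in Section~\ref{S-moti}. Section~\ref{S-prelim} contains the facts we need about viscosity solutions, and Section~\ref{S-proofs} contains the proofs.

\subsection{Assumptions on the model}

Fix $s\in(0,1)$ and $0<\lambda\le\Lambda$. Let $\cL_0$ be the class of operators
\[
Lu(x)=\int_\Rd \delta u(x,y)K(y)\,\D y,\qquad
\delta u(x,y)=\tfrac12\bigl(u(x+y)+u(x-y)\bigr)-u(x),
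\]
whose kernels are measurable, even, and satisfy
\[
\kappa(y):=\lambda\abs{y}^{-d-2s}\le K(y)\le\Lambda\abs{y}^{-d-2s}.
\]
Given a nonempty family $\cL\subset\cL_0$, put $\bI u=\sup_{L\in\cL}Lu$.

Let $\Omega$ be a nonempty bounded open set of diameter $D$. We assume that for some $\theta\in(0,1)$,
\begin{equation}\label{A}
\abs{B_r(z)\setminus\Omega}\ge 2\abs{B_{\theta r}}\qquad\text{for all } z\in\partial\Omega,\ 0<r\le D. \tag{A}
\end{equation}
Every bounded Lipschitz domain satisfies \eqref{A}. The setting of \cite{B18} is the special case in which $\Omega$ is a smooth domain and the kernels are homogeneous.

Write $\omega(y)=(1+\abs y)^{-d-2s}$. Let $\cC_0(\Omega)$ consist of the continuous functions on $\Rd$ that vanish in $\Omega^c$. Let $\cC^{2s+}(\Omega)$ consist of the continuous functions on $\Rd$ that are $\cC^{2s+\beta}$ on each compact subset of $\Omega$, with $\beta>0$ allowed to depend on the subset. Equations and inequalities in an open set are meant in the viscosity sense. Following \cite{BNV,B18}, define
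\begin{align*}
\Lambda^+&=\sup\{\mu:\ \exists\,\psi\in\cC(\Rd)\cap L^1(\omega),\ \psi\ge0 \text{ in }\Rd,\ \psi>0\text{ and }\bI\psi+\mu\psi\le0\text{ in }\Omega\},\\
\Lambda^-&=\sup\{\mu:\ \exists\,\psi\in\cC(\Rd)\cap L^1(\omega),\ \psi\le0 \text{ in }\Rd,\ \psi<0\text{ and }\bI\psi+\mu\psi\ge0\text{ in }\Omega\}.
\end{align*}

\subsection{Statement of the main results}

The first result contains \cite[Theorem~1.1]{B18}.

\begin{theorem}\label{T1.1}
We have $0<\Lambda^\pm<\infty$, and there are $\Psi^+,\Psi^-\in\cC^{2s+}(\Omega)\cap\cC_0(\Omega)$ with
\[
\left\{\begin{aligned}
\bI\Psi^+&=-\Lambda^+\Psi^+&&\text{in }\Omega,\\
\Psi^+&>0&&\text{in }\Omega,
\end{aligned}\right.
\qquad\text{and}\qquad
\left\{\begin{aligned}
\bI\Psi^-&=-\Lambda^-\Psi^-&&\text{in }\Omega,\\
\Psi^-&<0&&\text{in }\Omega.
\end{aligned}\right.
\]
No eigenvalue other than $\Lambda^+$ has a positive eigenfunction, and none other than $\Lambda^-$ has a negative one. Every solution $u\in\cC_0(\Omega)$ of $\bI u+\Lambda^\pm u=0$ in $\Omega$ is a real multiple of $\Psi^\pm$.
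\end{theorem}

The same proof gives the strong simplicity and the maximum principles of \cite[Theorems~1.2, 1.4 and~1.5]{B18}.

\begin{theorem}\label{T1.2}
Let $u\in\cC(\Rd)\cap L^1(\omega)$.
\begin{itemize}
\item[(a)] Suppose that $\mu\le\Lambda^+$, $\bI u+\mu u\ge0$ in $\Omega$, and $u\le0$ in $\Omega^c$. Then either $u\le0$ in $\Rd$, or $\mu=\Lambda^+$ and $u=t\Psi^+$ with $t>0$.
\item[(b)] Suppose that $\mu\ge\Lambda^+$, $\bI u+\mu u\le0$ in $\Omega$, $u\ge0$ in $\Rd$, and $u\not\equiv0$. Then $\mu=\Lambda^+$ and $u=t\Psi^+$ with $t>0$.
\end{itemize}
Both statements hold for $(\Lambda^-,\Psi^-)$ once all the inequalities involving $u$ are reversed.
\end{theorem}

\subsection{Motivation for our approach}\label{S-moti}

Our model is the Collatz--Wielandt proof of the Perron--Frobenius theorem \cite{W50}. Let $Q$ be a matrix with positive off-diagonal entries. Take the least $\mu$ for which $Qv+\mu v\ge0$ has a nonzero solution $v\ge0$. If the inequality were strict in one coordinate, a small increase of that coordinate of $v$ would make it strict in all of them, and $\mu$ could be lowered. So $v$ is an eigenvector.

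For $\bI$, the lower bound $K\ge\kappa$ plays the role of the positive entries, and a coordinate is increased by the bump construction of Perron's method \cite{I87}. The difficulty is to attain the least $\mu$, because subsolutions are not equicontinuous. We resolve it by showing that every subsolution can be \emph{replaced} by one with a fixed H\"older constant, at no cost in $\mu$ (Lemma~\ref{L-env}). We have not found this lemma, or the resulting construction, in the literature.

The remaining devices are familiar. For sup-convolution and doubling of variables see \cite{CIL}, and for barriers with a small exponent see \cite{M17,QSX}. Sliding a subsolution against a supersolution comes from \cite{BNV}. Evaluating the singular integral at an extremal point is the basis of the maximum principles in \cite{CLL,GK}. Lemma~\ref{L-slide} is a version of \cite[Theorem~5.1]{QSX} and of the proportionality principle in \cite{GK}. Here it is read off from a single inequality.

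\section{Preliminaries}\label{S-prelim}

From now on $F$ denotes either of the two operators
\[
\bI u=\sup_{L\in\cL}Lu,\qquad \tI u=\inf_{L\in\cL}Lu=-\bI(-u).
\]
Both are positively homogeneous, and $\tI\le\bI$. The following inequality is our main tool.

\begin{lemma}\label{L-gap}
Let $u,w\in L^1(\omega)$ be defined everywhere, and let $x,x'\in\Rd$. Suppose that the integrals $Lu(x)$ converge absolutely and that
\[
g(y):=\bigl[w(x'+y)-w(x')\bigr]-\bigl[u(x+y)-u(x)\bigr]\ge0\quad\text{for all }y.
\]
Then
\begin{equation}\label{gap}
Fw(x')\ge Fu(x)+\int_\Rd g(y)\kappa(y)\,\D y.
\end{equation}
\end{lemma}

\begin{proof}
As $K$ is even, $Lw(x')=Lu(x)+\int gK\ge Lu(x)+\int g\kappa$. Take the supremum or the infimum over $L$.
\end{proof}

Let $u\in\cC(\Rd)\cap L^1(\omega)$ and $f\in\cC(\Omega)$. We say that $u$ is \emph{touched from above} at $x\in\Omega$ if, on some closed ball $\bar B_r(x)\subset\Omega$, there is a $\cC^2$ function $\varphi\ge u$ with $\varphi(x)=u(x)$. In that case $\delta u(x,y)\le C\abs y^2$ for small $y$, so $Fu(x)\in[-\infty,\infty)$ is defined. The associated \emph{test function} $u_r$ equals $\varphi$ in $B_r(x)$ and $u$ elsewhere. The inequality $Fu\ge f$ holds in the viscosity sense if $Fu_r(x)\ge f(x)$ for all such $x$, $r$ and $\varphi$. Supersolutions are defined in the same way, by touching from below.

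The next lemma is \cite[Lemma~3.3]{CS09}. We include its proof, since we allow unbounded $u$.

\begin{lemma}\label{L-point}
We have $Fu\ge f$ in the viscosity sense if and only if $Fu(x)\ge f(x)$ at every $x\in\Omega$ where $u$ is touched from above. In that case the integrals $Lu(x)$ converge absolutely at these points. The symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
Sufficiency is clear from $Fu_r(x)\ge Fu(x)$. Conversely, let $Fu\ge f$ and let $\varphi$ touch $u$ from above on $\bar B_R(x)$. For $r<R$, \eqref{gap} gives
\[
\int_{B_R\setminus B_r}(\varphi-u)(x+y)\kappa(y)\,\D y\le Fu_R(x)-Fu_r(x)\le Fu_R(x)-f(x).
\]
Thus $(\varphi-u)(x+\cdot)\kappa$ is integrable on $B_R$. It follows that $Lu(x)$ converges absolutely and that $Lu_r(x)\to Lu(x)$ as $r\to0$, uniformly in $L$. Hence $Fu(x)\ge f(x)$.
\end{proof}

We use Lemma~\ref{L-point} below without further comment. We also need two elementary continuity properties.

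\begin{lemma}[Lemmas~4.2 and 4.5 of \cite{CS09}]\label{L-cont}
\leavevmode
\begin{itemize}
\item[(a)] If $\phi$ is bounded and measurable in $\Rd$ and is $\cC^2$ in an open set, then $F\phi$ is continuous in that set.
\item[(b)] Let $u_n,f_n$ be bounded and continuous, with $Fu_n\ge f_n$ in $\Omega$. If $u_n\to u$ uniformly in $\Rd$ and $f_n\to f$ uniformly in $\Omega$, then $Fu\ge f$ in $\Omega$.
\end{itemize}
\end{lemma}

The last result serves only for the assertion $\Psi^\pm\in\cC^{2s+}(\Omega)$.

\begin{theorem}[Theorem~1.3(a) of \cite{S15}]\label{T-Serra}
There is $\bar\alpha=\bar\alpha(d,s,\lambda,\Lambda)>0$ with the following property. Let $0<\beta<\bar\alpha$, with $2s+\beta$ not an integer. If $u\in\cC^\beta(\Rd)$ is a bounded viscosity solution of $Fu=f$ in a ball $B$, and $f\in\cC^\beta(\bar B)$, then $u\in\cC^{2s+\beta}_{\mathrm{loc}}(B)$.
\end{theorem}

In \cite{S15} this is stated for $\tI$ in the unit ball, in the form that the Dirichlet problem with these data has a solution of this regularity, which is its only viscosity solution. Scaling and a change of sign give the statement above.

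\section{Proofs of main results}\label{S-proofs}

\subsection{Subsolutions with the least parameter}

For $\mu\in\RR$ set
\[
\cS_\mu=\{v\in\cC_0(\Omega):\ v\ge0,\ \max v=1,\ Fv+\mu v\ge0\text{ in }\Omega\},
\qquad
\mu_*=\inf\{\mu:\cS_\mu\ne\emptyset\}.
\]
The sets $\cS_\mu$ increase with $\mu$. If $v\in\cS_\mu$, then the constant $1$ touches $v$ from above at a maximum point $x$, and \eqref{gap} gives
\begin{equation}\label{pos}
\mu\ge\int_\Rd\bigl(1-v(x+y)\bigr)\kappa(y)\,\D y>0.
\end{equation}
Next take $\zeta\in\cC_c^\infty(\Omega)$ with $\zeta\ge0$ and $\max\zeta=1$. The function $F\zeta$ is continuous, and it is positive wherever $\zeta=0$. So $\zeta$ is bounded away from zero on the compact set $\bar\Omega\cap\{F\zeta\le0\}$, and $\zeta\in\cS_M$ for some large $M$. We fix this $M$, and note that $0\le\mu_*\le M$.

\begin{lemma}\label{L-bdry}
There are $\alpha\in(0,s]$ and $A_0>0$ such that every $v\in\cS_M$ satisfies $v(x)\le A_0\abs{x-z}^\alpha$ for all $x\in\Rd$ and $z\in\Omega^c$.
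\end{lemma}

\begin{proof}
It suffices to consider $z\in\partial\Omega$. Let $0<\alpha\le s$ and $p(x)=\abs{x-z}^\alpha$. By concavity, $\tau^\alpha-1\le\frac\alpha s(\tau^s-1)$ for $\tau\ge0$. Hence, by scaling, for $r=\abs{x-z}>0$,
\[
Fp(x)\le C_1\alpha r^{\alpha-2s},\qquad
C_1=\frac\Lambda s\int_\Rd\Bigl|\tfrac12\abs{e+y}^s+\tfrac12\abs{e-y}^s-1\Bigr|\frac{\D y}{\abs y^{d+2s}}<\infty,
\]
where $e$ is any unit vector.

Suppose that $m=\max(v-A_0p)>0$. The maximum is attained at some $x\in\Omega$, where $A_0p+m$ touches $v$ from above. Let $r=\abs{x-z}\in(0,D]$. By \eqref{A}, the set $B_r(z)\setminus(\Omega\cup B_{\theta r}(z))$ has measure at least $\abs{B_{\theta r}}$. It lies in $B_{2r}(x)$, and on it $A_0p+m-v\ge A_0\theta r^\alpha$. So \eqref{gap} yields
\[
A_0C_1\alpha r^{\alpha-2s}\ge-M+A_0c_1r^{\alpha-2s},\qquad c_1=\lambda\theta^{d+1}2^{-d-2s}\abs{B_1}.
\]
With $\alpha=\min\{s,c_1/(2C_1)\}$, this forces $A_0\le2MD^{2s-\alpha}/c_1$. Any larger $A_0$ therefore has the required property.
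\end{proof}

Since $\int\kappa=\infty$, we can fix $\rho\in\cC_c^\infty(\Rd\setminus\{0\})$ with $0\le\rho\le\kappa$ and $\int\rho=M+1$. Put
\[
A=\max\{1,\,A_0,\,\norm{\nabla\rho}_{L^1}\}.
\]

\begin{lemma}\label{L-env}
If $\mu\le M$ and $v\in\cS_\mu$, then
\[
V(x)=\max_{h\in\Rd}\bigl(v(x+h)-A\abs h^\alpha\bigr)
\]
also belongs to $\cS_\mu$, and $\abs{V(x)-V(x')}\le A\abs{x-x'}^\alpha$ for all $x,x'$.
\end{lemma}

\begin{proof}
The H\"older bound and the inequalities $v\le V\le1$ are immediate. Lemma~\ref{L-bdry} gives $V=0$ in $\Omega^c$.

Let $V$ be touched from above at $x\in\Omega$. Choose $h$ with $V(x)=v(x+h)-a$, where $a=A\abs h^\alpha$. Since $V(x)\ge0$, we have $a\le v(x+h)\le1$. Hence $\abs h\le1$, and $x+h\in\Omega$ because either $h=0$ or $v(x+h)>0$. The function
\[
g(y)=V(x+y)-v(x+h+y)+a
\]
is nonnegative and vanishes at $0$, so $v$ is touched from above at $x+h$. Using $V\ge v$ and moving the translation onto $\rho$, we find
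\[
\int g\kappa\ge\int g\rho
\ge(M+1)a+\int v(x+y)\bigl(\rho(y)-\rho(y-h)\bigr)\D y
\ge(M+1)a-\abs h\,\norm{\nabla\rho}_{L^1}\ge Ma.
\]
Now \eqref{gap} gives
\[
FV(x)\ge Fv(x+h)+Ma\ge-\mu\bigl(V(x)+a\bigr)+Ma\ge-\mu V(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{T-exist}
We have $\mu_*>0$, and there is $\Psi\in\cC_0(\Omega)\cap\cC^\alpha(\Rd)$ with $\Psi>0$ and $F\Psi+\mu_*\Psi=0$ in $\Omega$.
\end{theorem}

\begin{proof}
Take $\mu_n\le M$ with $\mu_n\to\mu_*$, and $v_n\in\cS_{\mu_n}$. By Lemma~\ref{L-env} we may assume that each $v_n$ has $\alpha$-H\"older constant at most $A$. A subsequence then converges uniformly to some $\Psi\in\cC^\alpha(\Rd)$, and $\Psi\in\cS_{\mu_*}$ by Lemma~\ref{L-cont}(b). In particular $\mu_*>0$, by \eqref{pos}.

Suppose that $\Psi$ is not a supersolution. Then there is a test function $\phi\le\Psi$ at some $x_0\in\Omega$, with $\phi(x_0)=\Psi(x_0)$ and $F\phi(x_0)+\mu_*\phi(x_0)>0$. By Lemma~\ref{L-cont}(a), there are $\eta>0$ and a ball $B\Subset\Omega$ around $x_0$ in which $\phi$ is $\cC^2$ and $F\phi+\mu_*\phi\ge2\eta$. Choose $0\le\chi\in\cC_c^\infty(B)$ with $\chi(x_0)>0$, so small that $\abs{L\chi}\le\eta$ for all $L\in\cL$. Set
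\[
w=\max\{\Psi,\ \phi+\chi\}.
\]
Then $w=\Psi$ off the support of $\chi$, so $w\in\cC_0(\Omega)$. Also $w(x_0)>\Psi(x_0)$.

Let $w$ be touched from above at $x\in\Omega$. If $w(x)>\Psi(x)$, then $x\in B$ and $w(x)=(\phi+\chi)(x)$. In this case \eqref{gap} gives
\[
Fw(x)+\mu_*w(x)\ge F(\phi+\chi)(x)+\mu_*\phi(x)\ge\eta.
\]
If $w(x)=\Psi(x)$, then $\Psi$ is touched from above at $x$, and \eqref{gap} gives
\[
Fw(x)+\mu_*w(x)\ge\int_\Omega(w-\Psi)(z)\,\kappa(z-x)\,\D z\ge\lambda D^{-d-2s}\int_\Omega(w-\Psi)\,\D z>0.
\]
Both lower bounds are independent of $x$. Thus $w/\max w\in\cS_\mu$ for some $\mu<\mu_*$, which is impossible. So $\Psi$ is a solution.

Finally, if $\Psi$ vanished at some $x\in\Omega$, then $0$ would touch it from below there. This would give $0\ge F\Psi(x)\ge\int\Psi(x+y)\kappa(y)\,\D y>0$. Hence $\Psi>0$ in $\Omega$.
\end{proof}

\subsection{A sliding lemma}

\begin{lemma}\label{L-slide}
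Let $\mu\le\nu$, and let $u,\psi\in\cC(\Rd)\cap L^1(\omega)$ satisfy
\[
Fu+\mu u\ge0\ \text{ and }\ F\psi+\nu\psi\le0\ \text{ in }\Omega,\qquad u\le0\text{ in }\Omega^c,\qquad\psi\ge0\text{ in }\Rd.
\]
If each of $u$ and $\psi$ is positive somewhere, then $\mu=\nu$ and $u=t_0\psi$ in $\Rd$ for some $t_0>0$.
\end{lemma}

\begin{proof}
The function $m(t)=\max_{\bar\Omega}(u-t\psi)$ is continuous and nonincreasing, and $m(0)>0$. Fix $t>0$ with $m(t)>0$, and for $\varepsilon>0$ let
\[
\Phi(x,x')=u(x)-t\psi(x')-\abs{x-x'}^2/\varepsilon.
\]
Where $\Phi>0$, we have $x\in\Omega$ and $\abs{x-x'}^2\le\varepsilon m(0)$. So $\Phi$ attains its maximum over $\Rd\times\Rd$, which is at least $m(t)$, at a point $(x_\varepsilon,x'_\varepsilon)$. Along a sequence $\varepsilon\to0$, both $x_\varepsilon$ and $x'_\varepsilon$ tend to a point $\bar x$ with $(u-t\psi)(\bar x)=m(t)$. In particular $u(\bar x)>0$ and $\bar x\in\Omega$.

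For small $\varepsilon$, the function $u$ is touched from above at $x_\varepsilon\in\Omega$, and $t\psi$ is touched from below at $x'_\varepsilon\in\Omega$. Comparing with $\Phi(x_\varepsilon+y,x'_\varepsilon+y)$ shows that
\[
g_\varepsilon(y)=t\bigl[\psi(x'_\varepsilon+y)-\psi(x'_\varepsilon)\bigr]-\bigl[u(x_\varepsilon+y)-u(x_\varepsilon)\bigr]\ge0.
\]
By \eqref{gap}, $\int g_\varepsilon\kappa\le\mu u(x_\varepsilon)-\nu t\psi(x'_\varepsilon)$. We let $\varepsilon\to0$ and apply Fatou's lemma. Since $\kappa(z-\bar x)\ge c\,\omega(z)$, with $c>0$ independent of $\bar x\in\Omega$, we obtain
\begin{equation}\label{slide}
0\le c\int_\Rd\bigl(m(t)+t\psi-u\bigr)\omega\,\D z\le\mu u(\bar x)-\nu t\psi(\bar x)\le\mu\,m(t).
\end{equation}

As $\int\psi\omega>0$ and $m(t)\le m(0)$, inequality \eqref{slide} fails for large $t$. So $m$ has a first zero $t_0\in(0,\infty)$, and $u\le t_0\psi$ in $\Rd$. Letting $t\uparrow t_0$ in \eqref{slide} gives $\int(t_0\psi-u)\omega=0$, whence $u=t_0\psi$. Now \eqref{slide} shows that $(\mu t_0-\nu t)\psi(\bar x)\ge0$ for $0<t<t_0$, and $\psi(\bar x)>0$. Thus $\nu t\le\mu t_0$ for these $t$, and so $\nu=\mu$.
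\end{proof}

\subsection{Proofs of Theorems~\ref{T1.1} and \ref{T1.2}}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Let $(\mu_*,\Psi)$ be the pair from Theorem~\ref{T-exist}. Then $\Psi$ is a positive supersolution with parameter $\mu_*$. By Lemma~\ref{L-slide} with $u=\Psi$, there is no positive supersolution with a parameter $\nu>\mu_*$. Hence $\mu_*=\Lambda^+$ when $F=\bI$, and $\mu_*=\Lambda^-$ when $F=\tI$. We put $\Psi^+=\Psi$ in the first case and $\Psi^-=-\Psi$ in the second.

Let $v$ be a positive eigenfunction of $F$ with eigenvalue $\nu$. Apply Lemma~\ref{L-slide} to $(u,\psi)=(\Psi,v)$ if $\nu\ge\mu_*$, and to $(u,\psi)=(v,\Psi)$ otherwise. It gives $\nu=\mu_*$. Since the negative eigenfunctions of $\bI$ are the negatives of the positive eigenfunctions of $\tI$, both uniqueness assertions follow.

For simplicity of the eigenvalues, let $v\in\cC_0(\Omega)\setminus\{0\}$ solve $Fv+\mu_*v=0$ in $\Omega$. If $v$ is positive somewhere, Lemma~\ref{L-slide} applies to $(v,\Psi)$. Otherwise $-v\ge0$, and we use $\tI\le\bI$. When $F=\bI$, the function $-v$ is a subsolution and the lemma applies to $(-v,\Psi)$. When $F=\tI$, it is a supersolution and the lemma applies to $(\Psi,-v)$. In every case $v$ is a multiple of $\Psi$.

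Finally, $\Psi\in\cC^\alpha(\Rd)$ and $F\Psi=-\mu_*\Psi$. Theorem~\ref{T-Serra}, with a small $\beta\le\alpha$, gives $\Psi\in\cC^{2s+}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Apply Lemma~\ref{L-slide} with $F=\bI$, to the pair $(u,\Psi^+)$ for (a) and to $(\Psi^+,u)$ for (b). For the reversed statements use $F=\tI$ and the pairs $(-u,-\Psi^-)$ and $(-\Psi^-,-u)$.
\end{proof}

\begin{remark}
Theorem~\ref{T-exist} and Lemma~\ref{L-slide} do not use convexity. They hold, with the same proofs, for Isaacs operators $F=\inf_a\sup_bL_{ab}$ with $L_{ab}\in\cL_0$. The method does use translation invariance, and its constants are not uniform as $s\to1$. It does not give the exact boundary rate of $\Psi^\pm$, which \cite{B18} uses for its further results on isolation and the anti-maximum principle.
\end{remark}

\end{document}
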